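\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{probn}{Problem}

\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\Br{\mathrm{Br}}
\def\Bir{\mathrm{Bir}}
\def\CH{\mathrm{CH}}
\def\Cr{\mathrm{Cr}}
\def\IJ{\mathrm{IJ}}
\def\JJ{\mathrm{J}}
\def\Pic{\mathrm{Pic}}
\def\PGL{\mathsf{PGL}}

\begin{document}

\title[De Jonqui\`eres involutions in space]{Conjugacy of de Jonqui\`eres involutions in space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We decide which de Jonqui\`eres involutions of $\bP^3$ are linearizable, and show that the conjugacy classes of the others correspond to birational classes of double planes. The correspondence is bijective, except possibly for K3 and Enriques double planes, where it is finite.
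\end{abstract}

\maketitle

\section{Introduction}

This paper is about conjugacy classes of involutions in the Cremona group $\Cr_n$, the group of birational automorphisms of $\bP^n$ over $\bC$. For $n=2$, the classification goes back to Bertini and was completed by Bayle and Beauville \cite{BB}. A nonlinearizable involution is of de Jonqui\`eres, Geiser, or Bertini type, and its class is determined by its fixed curve. No such classification is available for $n=3$; see \cite{Pro} and the survey \cite{KT} for background.

The only unbounded family in the plane is that of de Jonqui\`eres. Its analog in space consists of the involutions that map a general line through a given point to itself, i.e., of the involutions in $\PGL_2(K)$, where $K=\bC(x,y)$. After a change of coordinates, they take the form
$$
\tau_f\colon (x,y,z)\mapsto \Big(x,\,y,\,\frac{f(x,y)}{z}\Big),\qquad f\in K^\times .
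$$
We address:

\begin{probn}
When is $\tau_f$ linearizable? When are $\tau_f$ and $\tau_g$ conjugate in $\Cr_3$?
\end{probn}

If $f$ is a square, then $\tau_f$ is conjugate to $z\mapsto -z$, and we exclude this case from now on. Then $\tau_f$ fixes the {\em double plane} $z^2=f(x,y)$. Let $S_f$ be a smooth projective model of this surface and $\sigma_f$ its covering involution. We call $f$ and $g$ {\em equivalent}, and write $f\sim g$, if $(S_f,\sigma_f)$ and $(S_g,\sigma_g)$ are equivariantly birational. This means that an element of $\Cr_2$ takes $f$ to $g$ times a square. Equivalent functions give conjugate involutions. The converse fails:

\begin{lemm}
\label{lemm:linear}
If $f=y^2-p(x)$, with $p\in\bC(x)^\times$, then $\tau_f$ is linearizable.
\end{lemm}

\begin{proof}
Write $z=u+v$ and $f/z=u-v$. Then
$$
(u+y)(u-y)=v^2-p(x),
$$
so that $x$, $u+y$, and $v$ generate $K(z)$. The involution fixes the first two generators and changes the sign of the third.
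\end{proof}

Several partial answers to Problem~1 are known. Prokhorov \cite{Pro} described the Mori fiber spaces carrying an involution with a nonuniruled fixed surface. The birational type of that surface is an invariant, but the description does not tell when two such involutions are conjugate. For $f\in\bC(x)$, the cohomological invariant of \cite{BP} recovers the genus of the curve $z^2=f(x)$. When $f$ defines a smooth plane curve of degree at least $4$, nonlinearizability was proved in \cite[Theorem 2.3 and Example 2.4]{CTZ}, from the action on the intermediate Jacobian. None of these results recovers $\sigma_f$. The difficulty is that $\tau_f$ acts trivially on $S_f$, and that a conjugating map need not respect the projection to the $(x,y)$-plane.

Our main result says that, apart from Lemma~\ref{lemm:linear}, there are almost no coincidences.

\begin{theo}
\label{theo:main}
Let $f,g\in K^\times$ be nonsquares.
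\begin{enumerate}
\item The involution $\tau_f$ is linearizable if and only if $f\sim y^2-p(x)$ for some $p\in\bC(x)^\times$.
\item Assume that $\tau_f$ is not linearizable and that $S_f$ is not birational to a K3 or an Enriques surface. Then $\tau_f$ and $\tau_g$ are conjugate in $\Cr_3$ if and only if $f\sim g$.
\item If $S_f$ is birational to a K3 or an Enriques surface, then the functions $g$ with $\tau_g$ conjugate to $\tau_f$ form finitely many equivalence classes.
\end{enumerate}
\end{theo}

The proof relies on three kinds of invariants:
\begin{itemize}
\item pluricanonical forms with poles along the fixed divisor,
\item intermediate Jacobians and their torsors, compared with the fixed locus,
\item Galois actions on root lattices of surfaces over nonclosed fields.
\end{itemize}

We organize the argument by the Kodaira dimension $\kappa=\kappa(S_f)$, which turns out to be an invariant of $\tau_f$.
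\begin{itemize}
\item $\kappa=-\infty$: There are three series of nonlinearizable classes. They are parametrized by elliptic and hyperelliptic curves, by nonhyperelliptic curves of genus $3$, and by canonical curves of genus $4$ on a quadric cone, see Section~\ref{sect:ruled}.
\item $\kappa=0$: Bielliptic double planes, and double planes branched in a smooth sextic, are determined by $\tau_f$. For the others we prove finiteness, see Section~\ref{sect:zero}.
\item $\kappa=1$: The double plane is determined by $\tau_f$. Here a conjugating map may move the lines through the point, and we recover $\sigma_f$ from a lattice of type $\mathsf D_4$, see Section~\ref{sect:one}.
\item $\kappa=2$: We classify, more generally, involutions acting on the fibers of an arbitrary conic bundle over the plane. This yields a continuum of pairwise nonconjugate involutions in $\Cr_3$ that fix the same surface of general type, see Section~\ref{sect:two}.
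\end{itemize}
The last two cases of Theorem~\ref{theo:main} extend to all dimensions: a de Jonqui\`eres involution in $\Cr_n$ determines its double space whenever the latter has Kodaira dimension at least $n-2$ (Theorem~\ref{theo:one} and Corollary~\ref{coro:two}).

One case of Problem~1 is not fully settled here. We do not know whether the finite set in Theorem~\ref{theo:main}(3) can have more than one element.

\section{Invariants of involutions}
\label{sect:inv}

Let $\tau$ be an involution of a function field over $\bC$. A {\em model} of $\tau$ is a smooth projective variety $X$ with this function field, on which $\tau$ acts regularly. Its fixed locus $X^\tau$ is smooth. By equivariant weak factorization \cite[Theorem 0.3.1]{AKMW}, any two models are joined by a chain of blowups and blowdowns of models, with smooth invariant centers. To check that something is a conjugacy invariant, it is therefore enough to consider one blowup
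$$
\mu\colon X'\to X,
$$
whose center $Z$ has codimension $c\ge 2$ and is either connected or a union of two components exchanged by $\tau$. We denote the exceptional divisor by $E$.

\subsection*{Pluricanonical forms}
Let $F\subset X$ be the union of the divisorial components of $X^\tau$. We view
$$
R(\tau)=\bigoplus_{m\ge0}\rH^0\big(X,m(K_X+F)\big)
$$
as a ring of rational pluricanonical forms. The following is standard, cf. \cite{Pro}.

\begin{lemm}
\label{lemm:ring}
The ring $R(\tau)$, and the birational types of the nonuniruled components of $F$, do not depend on the model.
\end{lemm}

\begin{proof}
The fixed divisor $F'\subset X'$ is the sum of the strict transform of $F$ and of $\delta E$, with $\delta\in\{0,1\}$. The components of $E$ are ruled. Since $F$ is smooth, its multiplicity $\epsilon$ along $Z$ is at most $1$. We have
$$
K_{X'}+F'=\mu^*(K_X+F)+(c-1-\epsilon+\delta)E,
$$
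and the last term is effective and exceptional.
\end{proof}

Let $M(\tau)$ be the algebraic closure in $\bC(X)$ of the field generated by ratios of elements of $R(\tau)$ of the same degree. Let $\kappa(\tau)$ be its transcendence degree, with the convention that $\kappa(\tau)=-\infty$ if $R(\tau)=\bC$. For a linear involution of $\bP^n$, $n\ge 2$, the divisor $F$ is empty or a hyperplane, so that $\kappa(\tau)=-\infty$.

\subsection*{Intermediate Jacobians}
Let $X$ be a model of an involution $\tau\in\Cr_3$. The Abel--Jacobi map identifies the kernel of
$$
\CH^2(X)\to\rH^4(X,\bZ)
$$
with the intermediate Jacobian $\IJ(X)$ \cite{BS}. This principally polarized abelian variety is, in a unique way, a product of indecomposable principally polarized abelian subvarieties \cite[Section 3]{CG}. We call them the {\em factors} of $\IJ(X)$; they are permuted by $\tau$. A factor $A$ is
\begin{itemize}
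\item {\em fixed}, if the $A$-component of $\tau\gamma-\gamma\in\IJ(X)$ vanishes for every $\gamma\in\CH^2(X)$ with $\tau$-invariant cohomology class,
\item {\em reversed}, if $\tau$ preserves $A$ and acts on it by $-1$.
\end{itemize}
Taking $\gamma\in A$, we see that $\tau$ preserves each fixed factor and acts on it trivially.

For a smooth projective curve $C$ of positive genus, put
\begin{align*}
a_C(\tau)={}&\#\{\text{components of $X^\tau$ isomorphic to $C$}\}\\
&+2\,\#\{\text{components of $X^\tau$ birational to $C\times\bP^1$}\}\\
&-\#\{\text{fixed factors isomorphic to $\JJ(C)$}\}.
\end{align*}
If $C$ is nonhyperelliptic of genus at least $3$, put
$$
b_C(\tau)=\#\{\text{reversed factors isomorphic to $\JJ(C)$}\}.
$$
Here isomorphisms of abelian varieties respect the polarizations.

The number $b_C$ is a counting version of the obstruction in \cite[Theorem 2.3]{CTZ}, which has its origin in \cite{BW}. The idea of weighing fixed curves against factors of the intermediate Jacobian is due to Kresch, Tanimoto, and Tschinkel \cite{KTT}. Our definition of a fixed factor involves the torsors under $\IJ(X)$, as in \cite{HT,BW2,CTT,Sca}. This is needed in genus one, where a translation acts trivially on the Jacobian.

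\begin{prop}
\label{prop:ab}
The numbers $a_C(\tau)$ and $b_C(\tau)$ do not depend on the model. They vanish if $\tau$ is linearizable.
\end{prop}

\begin{proof}
When $Z$ is a curve, the blowup formula gives equivariant decompositions
$$
\CH^2(X')=\CH^2(X)\oplus\Pic(Z),\qquad \IJ(X')=\IJ(X)\times\JJ(Z),
$$
compatible with cycle classes and polarizations. When $Z$ is finite, $\Pic(Z)$ is replaced by a summand that injects into cohomology, and $\IJ(X')=\IJ(X)$. In both cases, a factor of $\IJ(X)$ is fixed, or reversed, on $X'$ if and only if it is so on $X$.

New factors appear only when $Z$ is a curve with components of positive genus. If $Z$ has two components, the new factors are exchanged by $\tau$ and are not counted. Let $Z$ be connected. If $\JJ(Z)$ is reversed, then $Z/\tau$ is rational, and $Z$ is elliptic or hyperelliptic. By the Torelli theorem, $b_C$ is unchanged. Next, $\JJ(Z)$ is fixed if and only if $\tau$ acts trivially on $\Pic(Z)$. Since distinct points of $Z$ are not linearly equivalent, this happens if and only if $Z\subset X^\tau$.

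The fixed locus of $X'$ consists of the strict transforms of the components of $X^\tau$ not contained in $Z$, and of the projectivization of $N_-$, the $(-1)$-eigenbundle of the normal bundle of $Z$ restricted to $Z^\tau$. Unless $Z$ is a pointwise fixed curve of positive genus, only rational components appear or disappear, and $a_C$ is unchanged. In the remaining case there are two possibilities:
\begin{itemize}
\item $N_-$ has rank $1$, and the fixed locus acquires a component isomorphic to $Z$;
\item $N_-$ has rank $2$, and the component $Z$ is replaced by a ruled surface over $Z$.
\end{itemize}
Either way, the contribution of the fixed locus to $a_Z$ grows by one. This is cancelled by the new fixed factor $\JJ(Z)$. By the Torelli theorem, no other $a_C$ is affected.

For a linear involution of $\bP^3$, all the sets being counted are empty.
\end{proof}

\section{The conic bundle model}
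\label{sect:model}

In this section, $K=\bC(x_1,\ldots,x_d)$ with $d\ge2$, and $f\in K^\times$ is a nonsquare. We define $\tau_f\in\Cr_{d+1}$, the pair $(S_f,\sigma_f)$, and the relation $f\sim g$ as in the introduction.

\subsection*{Standard form}
Choose a smooth projective model $B$ of $K$ such that the sum $\Delta$ of the prime divisors along which $f$ has odd order is smooth. To obtain one, first make the divisor of $f$ have simple normal crossings. Then successively blow up the intersections of pairs of components of $\Delta$; the order of $f$ along the new exceptional divisors is even.

Write $\Delta=\mathrm{div}(f)+2L$, and let $s$ be the corresponding section of $\cO_B(2L)$. Consider the $\bP^2$-bundle over $B$ with coordinates
$$
z_0\in\rH^0(\cO(1)),\qquad z_1,z_2\in\rH^0(\cO(1)\otimes\cO_B(L)),
$$
and in it the conic bundle
\begin{equation}
\label{eqn:model}
\pi\colon X=\{z_1z_2=s\,z_0^2\}\to B.
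\end{equation}
It is smooth, because $\Delta$ is. With the involution $z_1\leftrightarrow z_2$, it is a model of $\tau_f$. The point $(0:1:-1)$ lies on no fiber of $\pi$, so the fixed locus is
$$
S=X\cap\{z_1=z_2\}.
$$
This is the double cover of $B$ branched in $\Delta$, a model of $S_f$. The quotient of $X$ by the involution is the $\bP^1$-bundle $P\to B$ with coordinates $(z_0:z_1+z_2)$.

\subsection*{Invariants}

\begin{prop}
\label{prop:model}
We have
$$
R(\tau_f)=\bigoplus_{m\ge 0}\rH^0\big(B,m(K_B+L)\big),\qquad M(\tau_f)\subseteq K,\qquad \kappa(\tau_f)=\kappa(S_f).
$$
If $d=2$, then
\begin{itemize}
\item $a_C(\tau_f)=2$ if $S_f$ is birational to $C\times\bP^1$, and $a_C(\tau_f)=0$ otherwise,
\item $b_C(\tau_f)$ is the number of components of $\Delta$ isomorphic to $C$.
\end{itemize}
\end{prop}

\begin{proof}
Let $H$ be the class of $\cO(1)$ on $X$. By adjunction, $K_X=-H+\pi^*K_B$. The class of $S$ is $H+\pi^*L$. Thus
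$$
K_X+S=\pi^*(K_B+L),
$$
which gives the formula for $R(\tau_f)$. The inclusion follows, since $K$ is algebraically closed in $K(z)$. The class $K_S$ is the pullback of $K_B+L$ under a finite morphism, so both have the same Iitaka dimension.

Let $d=2$. The map $(z_0:z_1)$ presents $X$ as the blowup of a $\bP^1$-bundle over $B$ in the curve $\{z_1=s=0\}\simeq\Delta$. Hence the factors of $\IJ(X)$ are the Jacobians of the irrational components of $\Delta$. The invariant part of $\rH^3(X,\bQ)$ is $\rH^3(P,\bQ)=0$. So every factor is reversed, and none is fixed.
\end{proof}

We will also use the following observation.

\begin{lemm}
\label{lemm:base}
If an automorphism $\varphi$ of $K(z)$ conjugates $\tau_f$ to $\tau_g$ and satisfies $\varphi(K)=K$, then $f\sim g$.
\end{lemm}

\begin{proof}
Replacing $f$ by $\varphi(f)$, we may assume that $\varphi$ is $K$-linear. Then $\varphi\in\PGL_2(K)$, and we compare determinants in $K^\times/(K^\times)^2$.
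\end{proof}

\section{Ruled double planes}
\label{sect:ruled}

Here $d=2$ and $\kappa(S_f)=-\infty$.

\subsection*{Standard form}
We recall the classification in the plane \cite[Theorem 2.6 and Proposition 2.7]{BB}. An involution in $\Cr_2$ is conjugate to one of the following:
\begin{itemize}
\item an involution $(x,u)\mapsto(x,p(x)/u)$, with $p\in\bC(x)^\times$,
\item a Geiser involution, which fixes a nonhyperelliptic curve of genus $3$,
\item a Bertini involution, which fixes a nonhyperelliptic curve of genus $4$ whose canonical model lies on a quadric cone.
\end{itemize}
In the last two cases, this curve is the only irrational fixed curve. It determines the conjugacy class, and every curve of the stated kind occurs.

\begin{lemm}
\label{lemm:ruled}
One of the following holds:
\begin{enumerate}
\item[(L)] $f\sim y^2-p(x)$, for some $p\in\bC(x)^\times$;
\item[(H)] $f\sim p(x)$, where the curve $C\colon w^2=p(x)$ has positive genus;
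\item[(G)] $S_f$ is rational and $\sigma_f$ is a Geiser involution, with fixed curve $C$;
\item[(B)] $S_f$ is rational and $\sigma_f$ is a Bertini involution, with fixed curve $C$.
\end{enumerate}
In each of the last three cases, $C$ determines the equivalence class of $f$.
\end{lemm}

\begin{proof}
Let $S_f$ be rational. If $\sigma_f$ is conjugate to $(x,u)\mapsto(x,p/u)$, put
$$
y=\tfrac12(u+p/u),\qquad w=\tfrac12(u-p/u).
$$
The field of invariants is $\bC(x,y)$, and $w^2=y^2-p$. This is Case (L). Otherwise, we are in Case (G) or (B).

Now let $S_f$ be birational to $C\times\bP^1$, with $C$ of positive genus. Then $\sigma_f$ acts on $C$, and the quotient curve is dominated by a rational surface. Hence $\bC(C)=\bC(t,\sqrt{p(t)})$, where $t\in K$ and $\sigma_f$ changes the sign of the square root. It follows that $K(\sqrt f)=K(\sqrt{p(t)})$. The function field $K/\bC(t)$ becomes rational over $\bC(C)$, so it is the function field of a conic. By Tsen's theorem, $K=\bC(t,y')$ for some $y'$, and we are in Case (H). Finally, a double cover $C\to\bP^1$ is unique up to automorphisms of $C$ and $\bP^1$.
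\end{proof}

\subsection*{Linearization and conjugacy}

\begin{theo}
\label{theo:ruled}
Assume that $\kappa(S_f)=-\infty$. Then $\tau_f$ is linearizable exactly in Case {\rm (L)}. In the other cases, $\tau_g$ is conjugate to $\tau_f$ only if $g\sim f$.
\end{theo}

\begin{proof}
Case (L) is Lemma~\ref{lemm:linear}. By Proposition~\ref{prop:model}, we have $a_C(\tau_f)=2$ in Case (H), and $b_C(\tau_f)=1$ in Cases (G) and (B). These involutions are not linearizable, by Proposition~\ref{prop:ab}.

Let $\tau_g$ be conjugate to $\tau_f$. Then $\kappa(S_g)=-\infty$, and Lemma~\ref{lemm:ruled} applies to $g$. If $f$ is in Case (H), then $a_C(\tau_g)=2$. So $S_g$ is birational to $C\times\bP^1$, and $g$ is in Case (H) with the same curve. If $f$ is in Case (G) or (B), then $a_{C'}(\tau_g)=0$ for all curves $C'$, so $S_g$ is rational. Since $b_C(\tau_g)=1$, the involution $\sigma_g$ fixes a curve isomorphic to $C$. Thus $g$ is in the same case as $f$, with the same curve. In all cases, $g\sim f$.
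\end{proof}

Since $\kappa(\tau_f)=\kappa(S_f)$, the involution $\tau_f$ is never linearizable when $\kappa(S_f)\ge0$. This proves Theorem~\ref{theo:main}(1).

\section{Kodaira dimension zero}
\label{sect:zero}

Let $d=2$ and $\kappa(S_f)=0$, and let $S$ be the minimal model of $S_f$. If $\tau_g$ is conjugate to $\tau_f$, then $S_g$ is birational to $S$, by Lemma~\ref{lemm:ring}. Thus $\sigma_f$ and $\sigma_g$ are regular involutions of $S$ with rational quotients. We have $f\sim g$ if and only if they are conjugate in the automorphism group of $S$.

The surface $S$ is not abelian. Indeed, an involution of an abelian surface without invariant $1$-forms preserves the $2$-form.

\subsection*{Bielliptic surfaces}

\begin{prop}
\label{prop:biell}
A bielliptic surface has at most one conjugacy class of involutions with rational quotient.
\end{prop}

\begin{proof}
Write $S=\bC^2_{u,v}/\Pi$. Here $\Pi$ acts freely by affine maps with linear parts $\mathrm{diag}(1,\zeta)$, where the $\zeta$ are roots of unity, not all equal to $1$. Let $\sigma$ be an involution with rational quotient. Its lifts to $\bC^2$ are affine and normalize $\Pi$, so their linear parts are diagonal. The form $du$ descends to $S$ and cannot be invariant, hence $\sigma^*du=-du$.

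If the fixed locus of $\sigma$ were finite, then $S/\sigma$ would have at most ordinary double points and a torsion canonical class, so it would not be rational. Thus $\sigma$ fixes a curve. A lift that fixes a point above this curve has the form
$$
(u,v)\mapsto(c-u,\,v).
$$
Any two such maps are conjugate by a translation in $u$. These translations commute with $\Pi$, and descend to $S$.
\end{proof}

This gives Theorem~\ref{theo:main}(2) for $\kappa=0$.

\subsection*{K3 and Enriques surfaces}
The automorphism group of a projective K3 surface, or of an Enriques surface, has finitely many conjugacy classes of involutions. This is a consequence of the cone theorems of Sterk \cite{Ste} and Namikawa \cite{Nam}; see \cite[Appendix D]{DIK} and \cite{CF}. Theorem~\ref{theo:main}(3) follows.

The invariants $b_C$ cut down the finite list further: the branch curves of $f$ and $g$ must have the same nonhyperelliptic components of genus at least $3$.

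\begin{exam}
Let $f$ define a smooth plane sextic $C$, and let $\tau_g$ be conjugate to $\tau_f$. Then $\sigma_g$ is an involution of a K3 surface that fixes a curve of genus $10$ isomorphic to $C$. By Nikulin's classification \cite[Section 4]{Nik}, either the quotient is $\bP^2$ and the branch curve is a smooth sextic, or the quotient is $\bF_4$ and the curve of genus $10$ is trigonal. A smooth plane sextic is not trigonal, and its embedding as a plane sextic is unique. Hence $g\sim f$, whatever the Picard rank of $S$ is.
\end{exam}

\section{Kodaira dimension one}
\label{sect:one}

In this case the field $M(\tau_f)$ is smaller than $K$, and Lemma~\ref{lemm:base} does not apply directly. We are led to involutions of surfaces over $M(\tau_f)$. Over a nonclosed field, the fixed curve alone need not determine a plane involution, see \cite{CMYZ}. The extra information will come from the Galois action on a root lattice, a classical tool for conic bundles with four singular fibers \cite{KST}.

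\subsection*{The root lattice}
Let $M$ be a field of characteristic zero, and let a bar denote extension of scalars to its algebraic closure. Let $Q$ be a smooth conic over $M$. Let $f\in M(Q)^\times$ be such that the double cover $C\to Q$ given by $\sqrt f$ is branched in four geometric points. Then $C$ has genus one. Let $\sigma$ be the covering involution and $p_1,\ldots,p_4\in\bar C$ its fixed points. The classes $p_i-p_1$ are the four $2$-torsion points of $\Pic^0(\bar C)$.

Equation \eqref{eqn:model} defines a conic bundle $V\to Q$ over $M$, with an involution $\tau$ whose fixed locus is $C$. Let $h$ be the class of a fiber, and let $e_i$ be the component $\{z_1=0\}$ of the singular fiber through $p_i$. The Galois group permutes the $e_i$ in the same way as the $p_i$. We have $\tau e_i=h-e_i$, and $e_i$ meets $\bar C$ transversally, at $p_i$ only. Put
$$
r_i=2e_i-h\quad(1\le i\le 4),\qquad r_0=\tfrac12(r_1+r_2+r_3+r_4),
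$$
and
$$
\Lambda(V)=\{\lambda\in\Pic(\bar V)\mid \tau\lambda=-\lambda\}.
$$
An element of $\Lambda(V)$ is orthogonal to $h$, so it is an integral combination of $h$ and the $e_i$. It follows that
$$
\Lambda(V)=\Big\{\tfrac12\sum_{i=1}^4 n_ir_i \ \Big|\ n_i\in\bZ,\ \sum n_i \text{ even}\Big\}.
$$
The vectors $r_1,\ldots,r_4$ are orthogonal and have square $-4$. So $\Lambda(V)$ is the negative definite root lattice $\mathsf D_4$.

This lattice has twelve pairs $\pm v$ of vectors of square $-4$. They split into three {\em frames} of four pairs each, two distinct pairs being in the same frame exactly when they are orthogonal. The frames are
$$
\{\pm r_i\}_{1\le i\le 4},\qquad \{\pm(r_i-r_0)\}_{1\le i\le 4},\qquad\text{and the one containing }\pm r_0.
$$
Note that $r_0$ is Galois invariant.

Let $\rho\colon\Lambda(V)\to\Pic(\bar C)$ be the restriction map. Since $h$ restricts to $2p_i$ for each $i$, and the $2$-torsion points sum to zero, we have
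\begin{equation}
\label{eqn:rho}
\rho(r_0)=\rho(r_1)=\cdots=\rho(r_4)=0,\qquad \rho\big(\tfrac12(r_i-r_j)\big)=p_i-p_j\quad (1\le i,j\le 4).
\end{equation}

\begin{prop}
\label{prop:genus-one}
Let $(V,\tau)$ and $(V',\tau')$ be two surfaces over $M$ as above. If they are equivariantly birational over $M$, then $(C,\sigma)\simeq(C',\sigma')$ over $M$.
\end{prop}

\begin{proof}
Choose a smooth projective surface $W$ over $M$, with an involution and with equivariant birational morphisms to $V$ and $V'$. Its fixed locus contains a unique curve of genus one, which maps isomorphically to $C$ and to $C'$. We use it to identify $C$ with $C'$.

The lattice $\Pic(\bar W)$ is the orthogonal sum of $\Pic(\bar V)$ and of the lattice spanned by the total transforms of the exceptional curves. The latter form an orthogonal basis of vectors of square $-1$, permuted by the involution. Hence the anti-invariant lattice of $W$ is
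$$
\Lambda(V)\oplus\mathsf A_1^{\oplus l},
$$
for some $l$. The same holds for $V'$. Both $\Lambda(V)$ and $\Lambda(V')$ are spanned by the unique component of type $\mathsf D_4$ of this root system, so they coincide. We obtain a Galois equivariant isometry
$$
\psi\colon\Lambda(V)\to\Lambda(V'),\qquad\text{with}\quad \rho'\circ\psi=\rho .
$$
It maps frames to frames. Put $T=\{p_1,\ldots,p_4\}$ and $T'=\{p'_1,\ldots,p'_4\}$. An involution of a curve of genus one with four fixed points is determined by them. It is therefore enough to find a translation of $C$, defined over $M$, that takes $T$ to $T'$.

Suppose that $\psi$ maps the first frame of $V$ to the first or the second frame of $V'$. After renumbering the $p_i'$, we have
$$
\psi(r_i)=\pm(r'_i-\epsilon r'_0),\qquad 1\le i\le 4,
$$
with $\epsilon\in\{0,1\}$ independent of $i$. The bijection $p_i\mapsto p'_i$ is then Galois equivariant. Apply $\rho'\circ\psi=\rho$ to $\frac12(r_i-r_j)$. By \eqref{eqn:rho}, and since the classes involved are $2$-torsion, the signs do not matter, and
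$$
p_i-p_j=p'_i-p'_j\quad\text{in }\Pic^0(\bar C).
$$
Thus $p'_i-p_i$ is independent of $i$, and so it is Galois invariant. Translation by this class takes $T$ to $T'$. The same argument applies if $\psi^{-1}$ maps the first frame of $V'$ to the first or the second frame of $V$.

In the remaining case, $\psi(r_i)=\pm r'_0$ and $\psi^{-1}(r'_j)=\pm r_0$ for some $i,j\ge1$. Then the pairs $\pm r_i$ and $\pm r'_j$ are Galois invariant, so $p_i$ and $p'_j$ are $M$-points. Translation by $p'_j-p_i$ takes $T$ to $T'$.
\end{proof}

\subsection*{Conjugacy}
We return to the notation of Section~\ref{sect:model}, with any $d\ge2$.

\begin{theo}
\label{theo:one}
Assume that $\kappa(S_f)=d-1$. If $\tau_g$ is conjugate to $\tau_f$ in $\Cr_{d+1}$, then $g\sim f$.
\end{theo}

\begin{proof}
Put $M=M(\tau_f)$. By Proposition~\ref{prop:model}, $K$ is the function field of a smooth projective geometrically connected curve $Q_f$ over $M$. Let $M_1$ be the algebraic closure of $M$ in $K(\sqrt f)$. Then $M_1$ is the function field of the base of the Iitaka fibration of $S_f$, so $K(\sqrt f)/M_1$ has genus one. Hence $Q_f$ has genus at most one.

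Let $\varphi$ be an automorphism of $K(z)$ that conjugates $\tau_f$ to $\tau_g$. By Lemma~\ref{lemm:ring}, we have $\kappa(S_g)=d-1$ and $\varphi(M)=M(\tau_g)$. Identifying these fields, we view $\varphi$ as an equivariant birational map over $M$ between
$$
Q_f\times\bP^1\quad\text{and}\quad Q_g\times\bP^1 .
$$
In particular, $Q_f$ and $Q_g$ have the same genus.

If the genus is one, then $\varphi$ respects the rulings. So $\varphi(K)=K$, and Lemma~\ref{lemm:base} applies.

If the genus is zero, then $M_1=M$, since otherwise $K(\sqrt f)/M_1$ would be a constant field extension of $K/M$, of genus zero. Thus $\sqrt f$ defines a double cover of the conic $Q_f$ branched in four geometric points, and similarly for $g$. Proposition~\ref{prop:genus-one} provides an isomorphism $K(\sqrt f)\simeq K(\sqrt g)$ over $\bC$ that commutes with the covering involutions.
\end{proof}

\section{General type}
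\label{sect:two}

We keep the notation of Section~\ref{sect:model}, and assume that $S_f$ is of general type.

\subsection*{Standard form}
For $b\in K^\times$, let $\theta_{f,b}$ be the involution $v\mapsto -v$ of the function field of the conic
$$
b\,v^2=u^2-f
$$
over $K$. The conic has Brauer class $(f,b)\in\Br(K)$, and the fixed scheme is the spectrum of $K(\sqrt f)$. For $b=1$ we recover $\tau_f$, with $z=u+v$.

An involution of a conic with this fixed scheme corresponds to a subfield isomorphic to $K(\sqrt f)$ of the associated quaternion algebra. Hence it is of the form $\theta_{f,b}$. By the Skolem--Noether theorem, it is determined up to $K$-isomorphism by the class of $f$ modulo squares and by the Brauer class.

\subsection*{Conjugacy}

\begin{theo}
\label{theo:two}
Assume that $S_f$ and $S_{f'}$ are of general type. Then $\theta_{f,b}$ and $\theta_{f',b'}$ are equivariantly birational over $\bC$ if and only if there is an automorphism $\varphi$ of $K$ over $\bC$ with
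$$
\varphi(f)\in f'\cdot(K^\times)^2\quad\text{and}\quad\big(\varphi(f),\varphi(b)\big)=(f',b')\in\Br(K).
$$
\end{theo}

\begin{proof}
The condition is sufficient by the above. For the converse, it is enough to show that $M(\theta_{f,b})=K$. Indeed, an equivariant birational map then restricts to an automorphism of $K$, over which it identifies the two conics and their fixed schemes.

Let $Y$ be a model of $\theta_{f,b}$ with a morphism to $B$, and let $F$ be its fixed divisor. Then $K_Y+F$ has degree zero on the generic fiber. Hence $M(\theta_{f,b})\subseteq K$.

The field of invariants $K(u)$ is the function field of the $\bP^1$-bundle $P\to B$ from Section~\ref{sect:model}. The equation $u^2=f$ defines a smooth divisor $S\subset P$, and $K_P+S$ is the pullback of $K_B+L$. Let $\omega$ be a nonzero element of $\rH^0(P,m(K_P+S))$. Since $P$ and $S$ are smooth, $\omega$ has nonnegative order along every prime divisor over $P$ other than $S$.

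Let $D\subset Y$ be a prime divisor. It lies above a prime divisor $D_0$ over $P$, with ramification index $e$, and
$$
\mathrm{ord}_D(\omega)+m=e\,\big(\mathrm{ord}_{D_0}(\omega)+m\big).
$$
If $D_0\ne S$, then $\mathrm{ord}_D(\omega)\ge0$. If $D_0=S$, then $\mathrm{ord}_D(\omega)\ge -m$; moreover, $e=2$, so that $D\subseteq F$. Therefore $R(\theta_{f,b})$ contains the section ring of $K_B+L$. This divisor is big, and so $M(\theta_{f,b})=K$.
\end{proof}

\begin{coro}
\label{coro:two}
Assume that $\kappa(S_f)=d$. If $\tau_g$ is conjugate to $\tau_f$ in $\Cr_{d+1}$, then $g\sim f$.
\end{coro}

\begin{proof}
We have $\kappa(S_g)=d$ by Proposition~\ref{prop:model}, and Theorem~\ref{theo:two} applies with $b=b'=1$.
\end{proof}

Theorem~\ref{theo:main}(2) now follows from Theorem~\ref{theo:ruled}, Proposition~\ref{prop:biell}, Theorem~\ref{theo:one}, and Corollary~\ref{coro:two}.

\subsection*{Involutions with a given fixed surface}
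Let $S$ be a surface of general type. By Corollary~\ref{coro:two}, the conjugacy classes of de Jonqui\`eres involutions with fixed surface $S$ correspond to the conjugacy classes of involutions in $\Bir(S)$ with rational quotient. In particular, they are finite in number. For arbitrary involutions of $\bP^3$ this is false, in contrast with the theorem of Bayle and Beauville.

\begin{prop}
There is a surface of general type $S$ and a continuum of pairwise nonconjugate involutions in $\Cr_3$, each of which fixes a surface birational to $S$.
\end{prop}

\begin{proof}
Let $p$ and $r$ be squarefree polynomials of degree $6$, with $p(0)\neq0$. In $K=\bC(x,y)$, put
$$
t=\frac{y^2}{x\,p(x)},\qquad f=p(x)\,r(t).
$$
For $c\in\bC^\times$, let $D_c$ be the irreducible curve $y^2=c\,x\,p(x)$, along which $t-c$ has a simple zero. Taking for $c$ a nonzero root of $r$, we see that $f$ is not a square. The surface $S=S_f$ dominates the surface $w^2=p(x)r(t)$, a double cover of $\bP^1\times\bP^1$ branched in a nodal curve of bidegree $(6,6)$. So $S$ is of general type.

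Consider the involutions $\theta_c=\theta_{f,\,t-c}$, for $c\in\bC^\times$. Since $\Br(\bC(t))=0$, the corresponding Brauer classes are
$$
\beta_c=(f,\,t-c)=(p(x),\,t-c).
$$
Thus $\theta_c$ acts on the function field of the threefold
$$
u^2-p(x)\,v^2=\frac{y^2}{x\,p(x)}-c .
$$
This is a smooth quadric surface over $\bC(x)$, in the variables $u,v,y$. It has a point by Tsen's theorem, so the threefold is rational, and $\theta_c$ defines a conjugacy class in $\Cr_3$.

The residue of $\beta_c$ along $D_c$ is the class of $p$ modulo squares in $\bC(x)(\sqrt{xp})$. It is nontrivial, because neither $p$ nor $x$ is a square in $\bC(x)$. For $c'\ne c$, the class $\beta_{c'}$ is unramified along $D_c$. Hence the $\beta_c$ are pairwise distinct.

An automorphism of $K$ that preserves $f$ modulo squares lifts to the finite group $\Bir(S)$, so there are only finitely many of them. By Theorem~\ref{theo:two}, each conjugacy class contains only finitely many of the $\theta_c$.
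\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem{BB}
L.~Bayle and A.~Beauville.
Birational involutions of $\mathbf{P}^2$.
{\em Asian J. Math.}, 4:11--17, 2000.

\bibitem{BW}
O.~Benoist and O.~Wittenberg.
The Clemens--Griffiths method over non-closed fields.
{\em Algebr. Geom.}, 7:696--721, 2020.

\bibitem{BW2}
O.~Benoist and O.~Wittenberg.
Intermediate Jacobians and rationality over arbitrary fields.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 56:1029--1084, 2023.

\bibitem{BS}
S.~Bloch and V.~Srinivas.
Remarks on correspondences and algebraic cycles.
{\em Amer. J. Math.}, 105:1235--1253, 1983.

\bibitem{BP}
F.~Bogomolov and Yu.~Prokhorov.
On stable conjugacy of finite subgroups of the plane Cremona group, I.
{\em Cent. Eur. J. Math.}, 11:2099--2105, 2013.

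\bibitem{CF}
A.~Cattaneo and L.~Fu.
Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds.
{\em Math. Ann.}, 375:1783--1822, 2019.

\bibitem{CMYZ}
I.~Cheltsov, F.~Mangolte, E.~Yasinsky, and S.~Zimmermann.
Birational involutions of the real projective plane, 2022.
arXiv:2208.00217.

\bibitem{CTZ}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang.
Equivariant geometry of singular cubic threefolds, 2024.
arXiv:2401.10974.

\bibitem{CTT}
T.~Ciurca, S.~Tanimoto, and Yu.~Tschinkel.
Intermediate Jacobians and linearizability, 2024.
arXiv:2403.06047.

\bibitem{CG}
C.~H. Clemens and P.~A. Griffiths.
The intermediate Jacobian of the cubic threefold.
{\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem{DIK}
A.~Degtyarev, I.~Itenberg, and V.~Kharlamov.
{\em Real Enriques surfaces}, volume 1746 of {\em Lecture Notes in Math.}
Springer, 2000.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel.
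Rationality of complete intersections of two quadrics over nonclosed fields.
{\em Enseign. Math.}, 67:1--44, 2021.

\bibitem{KTT}
A.~Kresch, S.~Tanimoto, and Yu.~Tschinkel.
Intermediate Jacobians and Burnside invariants.
Preprint, 2025.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel.
Invariants in equivariant birational geometry, 2026.
arXiv:2602.23998.

\bibitem{KST}
B.~Kunyavski\u{\i}, A.~Skorobogatov, and M.~Tsfasman.
Del Pezzo surfaces of degree four.
{\em M\'em. Soc. Math. France}, 37, 1989.

\bibitem{Nam}
Y.~Namikawa.
Periods of Enriques surfaces.
{\em Math. Ann.}, 270:201--222, 1985.

\bibitem{Nik}
V.~V. Nikulin.
Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections. Algebrogeometric applications.
{\em J. Soviet Math.}, 22:1401--1475, 1983.

\bibitem{Pro}
Yu.~Prokhorov.
On birational involutions of $\mathbb{P}^3$.
{\em Izv. Math.}, 77:627--648, 2013.

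\bibitem{Sca}
F.~Scavia.
Equivariant intermediate Jacobians and intersections of two quadrics, 2026.
arXiv:2605.03890.

\bibitem{Ste}
H.~Sterk.
Finiteness results for algebraic K3 surfaces.
{\em Math. Z.}, 189:507--513, 1985.

\end{thebibliography}

\end{document}
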